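\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\J{{\mathcal J}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\HH{{\mathcal H}}
\def\Sch{{\mathfrak S}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\tr{{\rm tr}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\ran{{\rm ran}\,}
\def\spann{{\rm span}}
\def\diag{{\rm diag}}

\title{On orbits of perturbations of the Volterra operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
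\maketitle

\begin{abstract}
For a Baire-typical Volterra integral operator $K$ on $L^2[0,1]$, we
show that the only non-empty closed invariant {\it subsets} of $I+K$
are the subspaces $L^2[a,1]$. We also find how close such behaviour
comes to the Volterra operator $V$: a symmetrically normed ideal
contains an $R$ with $V+R$ supercyclic if and only if it is not the
trace class. The same threshold governs the hypercyclicity of $I+V+R$
for causal $R$. Finally, we answer a question of Shkarin by finding
a truncated convolution operator for which all non-zero vectors are
irregular.
\end{abstract}

\section{Introduction}

All spaces below are complex, $\N=\{1,2,\dots\}$ and
$\Z_+=\N\cup\{0\}$. An operator $T$ on a Banach space is {\it
hypercyclic} if some orbit $\{T^nf:n\in\Z_+\}$ is dense, and {\it
supercyclic} if some {\it projective orbit} $\{zT^nf:z\in\C,\
n\in\Z_+\}$ is dense; see \cite{bm}. We add the word `weakly' when
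density refers to the weak topology. A vector $f$ is {\it irregular}
for $T$ if $\liminf\|T^nf\|=0$ and $\limsup\|T^nf\|=\infty$. A
property holds for a {\it typical} point of a complete metric space
if it holds on a dense $G_\delta$-set. We put $H=L^2[0,1]$ and
$$
H_a=\{f\in H:f=0\text{ a.e. on }[0,a]\},\qquad
\alpha(f)=\max\{a\in[0,1]:f\in H_a\}.
$$

The spaces $H_a$ are exactly the closed invariant subspaces of the
Volterra operator
$$
Vf(x)=\int_0^xf(t)\,dt,
$$
see \cite{don}. Thus the linear span of the orbit of $f$ is dense in
$H_{\alpha(f)}$. The orbit itself is far thinner. By a theorem of
Gallardo-Guti\'errez and Montes-Rodr\'{\i}guez \cite{gm}, $V$ is not
supercyclic, and it is not even weakly supercyclic \cite{ms}. This
raised the problem of how near to $V$ supercyclic or hypercyclic
operators can be found. Most attempts concerned the commutant of
$V$. Shkarin showed that the commutant contains no weakly supercyclic
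operator \cite{sh2}, and that no finite tuple of truncated
convolution operators is weakly supercyclic \cite{sh3}.

We measure nearness to $V$ by the invariant subspaces and by the
size of the perturbation. Call an operator on $H$ {\it causal} if it
leaves every $H_a$ invariant. Compact causal operators are
quasinilpotent \cite{ring}. We write $s_n(T)$ for singular values,
$\Sch_p$ for the Schatten classes, $\|\cdot\|_\tr$ for the norm of
the trace class $\Sch_1$, and $u\otimes v$ for the operator
$f\mapsto\langle f,v\rangle u$. A {\it normed ideal} is a non-zero
two-sided ideal $\J$ of compact operators on $H$ with a complete
norm such that $\|ATB\|_\J\leq\|A\|\|T\|_\J\|B\|$ and $\|u\otimes
v\|_\J=\|u\|\|v\|$. Then $\Sch_1\subseteq\J$ and
$\|T\|\leq\|T\|_\J\leq\|T\|_\tr$. Let $\J_+$ be the Banach space of
causal operators in the $\J$-closure of the finite rank operators.
For example, $(\Sch_2)_+$ consists of all Volterra integral operators
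$$
Kf(x)=\int_0^xk(x,t)f(t)\,dt
$$
with square integrable kernels.

\begin{theorem}\label{t1}
Let $\J$ be a normed ideal. For a typical $K\in\J_+$,
$$
\overline{\{(I+K)^nf:n\in\Z_+\}}=H_{\alpha(f)}\quad\text{for every }f\in H.
$$
Consequently, the non-empty closed subsets of $H$ invariant under
$I+K$ are precisely the closed invariant subspaces of $V$.
\end{theorem}

So every $f$ with $\alpha(f)=0$ has a dense orbit, and every non-zero
vector is irregular. The operator $K$ can be taken of trace class.
It can also be taken arbitrarily close to $V$ in $\Sch_p$ for any
$p>1$, because $s_n(V)=2/((2n-1)\pi)$.

The closest earlier results are of two kinds. Shkarin \cite{sh1}
proved that for a typical compact quasinilpotent $K$ on Hilbert
space, $K$ is supercyclic and $I+K$ is hypercyclic; this concerns
typical orbits only. Control of {\it all} orbits goes back to Read
\cite{read}. Grivaux and Roginskaya \cite{gr} built a Hilbert space
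operator whose orbit closures form a chain of subspaces. Recently
Badea, Calderaro, Noor and Viana Reis \cite{bcnr}, modifying the
counterexample \cite{isp} to the invariant subspace problem, found
one with no non-trivial closed invariant subset. Its essential
spectrum is the closed unit disc. A compact perturbation of the
identity, in contrast, always leaves invariant a maximal chain of
subspaces \cite{as,ring}. Theorem~\ref{t1} shows that it need have no
other non-empty closed invariant set. It also identifies the nests
(complete chains of closed subspaces containing $\{0\}$ and $H$)
which arise in this way.

\begin{corollary}\label{c1}
A nest in $H$ is the family of all non-empty closed invariant subsets
of some operator $I+K$ with $K$ compact if and only if it is
continuous. In this case $K$ can be chosen of trace class.
\end{corollary}

The next two theorems determine how small a perturbation of $V$ can
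produce dense orbits.

\begin{theorem}\label{t2}
Let $K-V$ be of trace class. Then every projective orbit of $K$ is
nowhere dense in the weak topology of $H$. If $K$ is also causal, the
same is true for $I+K$.
\end{theorem}

\begin{theorem}\label{t3}
Let $\J\neq\Sch_1$ be a normed ideal. For a typical $K\in V+\J_+$,
the operator $I+K$ is hypercyclic and
$$
\overline{\{zK^nf:z\in\C,\ n\in\Z_+\}}=H_{\alpha(f)}\quad\text{for every }f\in H.
$$
\end{theorem}

\begin{corollary}\label{c2}
For a normed ideal $\J$ the following are equivalent:
\begin{itemize}\itemsep-2pt
\item[\rm(i)] $\J\neq\Sch_1$;
\item[\rm(ii)] $V+R$ is weakly supercyclic for some $R\in\J$;
\item[\rm(iii)] $I+V+R$ is weakly supercyclic for some causal $R\in\J$;
\item[\rm(iv)] there are causal $R$ of arbitrarily small $\J$-norm such
that $V+R$ is supercyclic, $I+V+R$ is hypercyclic, and $V+R$ has the
same closed invariant subspaces as $V$.
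\end{itemize}
\end{corollary}

The trace class thus plays the same part here as in the perturbation
theory of self-adjoint operators, where it separates the
Kato--Rosenblum theorem from the Weyl--von Neumann--Kuroda theorem
\cite{kur}.

Our last result returns to the commutant of $V$. For $a\in L^1[0,1]$
let $C_af(x)=\int_0^xa(x-t)f(t)\,dt$. Shkarin \cite{sh3} found a
truncated convolution operator $I+C_a$ with an irregular vector. He
asked whether all non-zero vectors of $L^2[0,1]$ can be irregular for
a truncated convolution operator \cite[Question~5.2]{sh3}. Other
Hilbert space operators with this property appear in
\cite{smith,mop}. The answer is affirmative, on all $L^p[0,1]$ with
$p<\infty$ at once.

\begin{theorem}\label{t4}
For a typical real-valued $a\in L^1[0,1]$ there are sets
$M_0,M_\infty\subset\N$ of upper density $1$ such that, for every
$p\in[1,\infty)$ and every non-zero $f\in L^p[0,1]$, the norms
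$\|(I+C_a)^nf\|_p$ tend to $0$ along $M_0$ and to $\infty$ along
$M_\infty$.
\end{theorem}

\section{Elementary properties of step operators}

Let $\sigma=(\omega_1,\dots,\omega_d)$ be a partition of $[0,1]$ into
intervals of positive length, listed from left to right. Define an
isometry $U_\sigma:\C^d\to H$ by $U_\sigma
e_k=|\omega_k|^{-1/2}\chi_{\omega_k}$, where $\chi_\omega$ is the
indicator of $\omega$. By a {\it triangular} matrix we always mean a
strictly lower triangular one. Such a matrix $A$ is {\it regular} if
all its entries $A_{k+1,k}$ are non-zero. If $A$ is regular and the
first non-zero coordinate of $\xi\in\C^d$ is the $k$th, then
\begin{equation}\label{reach}
\{q(A)\xi:q\text{ is a polynomial},\ q(0)=0\}=\spann\{e_{k+1},\dots,e_d\}.
\end{equation}
In particular, the non-zero invariant subspaces of $A$ are the spaces
$\spann\{e_k,\dots,e_d\}$.

A {\it step operator based on $\sigma$} is an operator $U_\sigma
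AU_\sigma^*$ with $A$ triangular; it is {\it regular} if $A$ is. A
step operator based on $\sigma$ is causal, is based on every
refinement of $\sigma$, and is a trace norm limit of regular step
operators based on that refinement.

\begin{lemma}\label{dense}
Step operators form a dense linear subspace of $\J_+$.
\end{lemma}

\begin{proof}
Linearity follows by passing to common refinements. Let
$P_N=U_\sigma U_\sigma^*$ for the partition $\sigma$ into $N$ equal
intervals, and let $T_N$ be the truncated right translation by $1/N$.
If $R\in\J_+$, then $T_NP_NRP_N$ is a step operator. The
contractions $T_N$ and $P_N=P_N^*$ tend strongly to $I$. Hence
$\|T_NP_NRP_N-R\|_\J\to0$ for every finite rank $R$, and therefore
for every $R$ in the $\J$-closure of the finite rank operators.
\end{proof}

We now reduce statements about all vectors to countably many open
conditions. A step function is {\it rational} if its jump points are
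rational and its values lie in $\Q+i\Q$. A {\it test} is a tuple
$\tau=(a,\delta,h,f_0,g)$, where $a\in(0,1)$ and $\delta>0$ are
rational, and $h\in H_a^\perp$ and $f_0,g\in H_a$ are rational step
functions. Put
$$
\Omega_\tau=\{f\in H:\|f-f_0\|\leq\delta,\ |\langle f,h\rangle|\geq1\}.
$$
Tests with $\Omega_\tau$ empty are discarded. A family $\F$ of
operators {\it passes} $\tau$ if it has a finite subfamily $\F_0$
with
$$
\sup_{f\in\Omega_\tau}\ \min_{T\in\F_0}\|Tf-g\|<30\delta .
$$
Since $\Omega_\tau$ is bounded, the set of $K$ for which
$\{(I+K)^n\}$ passes $\tau$ is open in the operator norm, and so is
the set of $K$ for which $\{zK^n\}$ passes $\tau$. A partition
$\sigma$ {\it fits} $\tau$ if $a$ is one of its endpoints and
$h,f_0,g\in\ran U_\sigma$.

\begin{lemma}\label{tests}
{\rm(i)} If a family $\F$ of causal operators passes every test, then
$\overline{\F f}=H_{\alpha(f)}$ for every $f\in H$.

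{\rm(ii)} Let $S$ be a regular step operator based on a partition
$\sigma$ which fits $\tau$, and let $y\in H_a\cap\ran U_\sigma$. Then
there are polynomials $q_1,\dots,q_r$ vanishing at $0$ such that
$\min_j\|q_j(S)f-y\|<\delta$ for every $f\in\Omega_\tau$.
\end{lemma}

\begin{proof}
(i) Causality gives $\F f\subseteq H_{\alpha(f)}$. Let $f\neq0$,
$y\in H_{\alpha(f)}$, and let $\delta>0$ be rational. If a rational
$a>\alpha(f)$ is close enough to $\alpha(f)$, there are rational step
functions $f_0,g\in H_a$ with $\|f-f_0\|<\delta$ and
$\|y-g\|<\delta$. As $f\notin H_a$, some rational step function $h\in
H_a^\perp$ satisfies $|\langle f,h\rangle|\geq1$. The resulting test
gives $T\in\F$ with $\|Tf-y\|<31\delta$.

(ii) Write $S=U_\sigma AU_\sigma^*$. The set $U_\sigma^*\Omega_\tau$
lies in the compact set of $\xi\in\C^d$ with
$\|\xi\|\leq\|f_0\|+\delta$ and $|\langle\xi,U_\sigma^*h\rangle|\geq1$.
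Each such $\xi$ has a non-zero coordinate corresponding to an interval
in $[0,a]$. By (\ref{reach}), $q(A)\xi=U_\sigma^*y$ for some $q$ with
$q(0)=0$. Then $\|q(A)\xi'-U_\sigma^*y\|<\delta$ for all $\xi'$ near
$\xi$, and it remains to take a finite subcover.
\end{proof}

The next lemma realizes an abstract triangular perturbation of a
regular matrix as a nearby step operator.

\begin{lemma}\label{flag}
Let $\sigma=(\omega_1,\dots,\omega_d)$ and let $A$ be a regular
$d\times d$ matrix. Suppose that triangular $m\times m$ matrices $A_m$
and contractions $E_m:\C^d\to\C^m$ satisfy $E_m^*E_m\to I$ and
$\|A_m-E_mAE_m^*\|\to0$. Then for large $m$ there are partitions
$\sigma_m$ into $m$ intervals and diagonal unitary matrices $D_m$
such that $\|U_{\sigma_m}D_mE_m-U_\sigma\|\to0$.
\end{lemma}

\begin{proof}
Let $P_i$ be the projection of $\C^m$ onto the first $i$ coordinates
and put $B_{m,i}=E_m^*P_iE_m$ for $0\leq i\leq m$. Since
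$P_iA_m(I-P_i)=0$, we have $B_{m,i}A(I-B_{m,i})\to0$ uniformly in
$i$. Let $B$ be any limit point of these matrices as $m\to\infty$,
with $i$ allowed to vary, and let $M=\ran(I-B)$. Then $0\leq B\leq I$
and $AM\subseteq\ker B\subseteq M$. So $M$ is either $\{0\}$ or
$\spann\{e_k,\dots,e_d\}$ for some $k$. As $B=I$ on $M^\perp$ and
$B=0$ on $AM$, we get $B=\diag(1,\dots,1,s,0,\dots,0)$ with $0\leq
s\leq1$. A matrix of this form is determined by its trace
$t\in[0,d]$; call it $B(t)$.

The traces $t_{m,i}$ of $B_{m,i}$ are non-decreasing in $i$, with
$t_{m,0}=0$ and $t_{m,m}\to d$. Put $i_0=0$ and $i_d=m$, and for
$0<k<d$ let $i_k=i_k(m)$ minimize $|t_{m,i}-k|$. We claim that
$t_{m,i_k}\to k$. Otherwise, along a subsequence, there are $i=i(m)$
with $t_{m,i-1}\to t<k$ and $t_{m,i}\to t'>k$. Then $B(t')-B(t)$ has
rank at least $2$, although it is the limit of the matrices
$B_{m,i}-B_{m,i-1}$ of rank at most $1$. This proves the claim.

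Hence $B_{m,i_k}\to B(k)$, the indices $i_k$ increase strictly when
$m$ is large, and $\|(P_{i_k}-P_{i_{k-1}})E_me_k\|\to1$. Therefore
$E_me_k$ is within $o(1)$ of a unit vector $\sum_{i_{k-1}<i\leq
i_k}c_ie_i$ with all $c_i\neq0$. Let $D_m=\diag(|c_i|/c_i)$, and form
$\sigma_m$ by dividing each $\omega_k$ into consecutive intervals of
lengths $|c_i|^2|\omega_k|$, $i_{k-1}<i\leq i_k$. Then
$U_{\sigma_m}D_m$ sends this unit vector to $U_\sigma e_k$.
\end{proof}

\section{Proof of Theorem~\ref{t1}}

As in \cite{read,gr,bcnr}, we pass from polynomials to powers while
keeping a uniform bound on the error. Here the perturbation which
achieves this must be small in trace norm, and it must preserve
nilpotency. We obtain it from functions of two variables which vanish
to high order along a curve.

\subsection{Main lemma}

\begin{lemma}\label{main}
Let $A$ be a regular $d\times d$ matrix, let $q$ be a polynomial with
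$q(0)=0$, and put $\psi_m(x)=(1+x)^{m^3}-1-q(x)$. There are
triangular $m\times m$ matrices $A_m$ and contractions
$E_m:\C^d\to\C^m$ such that, as $m\to\infty$,
\begin{gather}
\|A_m-E_mAE_m^*\|_\tr\to0,\qquad\|\psi_m(A_m)E_m\|\to0,\qquad
\|\psi_m(A_m)\|\leq20+o(1),\label{m1}\\
E_m^*E_m\to I.\label{m2}
\end{gather}
\end{lemma}

\begin{proof}
All implied constants depend only on $A$ and $q$, and $m$ is large.
Put $n=m^3$, $\rho=m^{-2}$ and
$\Lambda=\Z_+^2\setminus\{(j,0):j<d\}$. Let $\HH$ be the Hilbert space
of power series $F(x,w)=\sum F_{jk}x^jw^k$ with
$$
\|F\|^2=\Bigl\|\sum_{j<d}F_{j0}A^je_1\Bigr\|^2+
\sum_{(j,k)\in\Lambda}\bigl(\rho^{j+1}20^k|F_{jk}|\bigr)^2<\infty.
$$
The vectors $A^je_1$ with $j<d$ form a basis of $\C^d$, and
$A^je_1\mapsto x^j$ defines an isometry $\iota:\C^d\to\HH$. We have
$F_{jk}=O(\rho^{-j-1}20^{-k}\|F\|)$ for all $j,k$, whence
\begin{equation}\label{sup}
F(x,w)=O(m^2\|F\|)\quad\text{for }|x|\leq\rho/2,\ |w|\leq10.
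\end{equation}
Let $X$ and $W$ be the multiplications by $x$ and $w$ on $\HH$. Both
$X/\rho$ and $W/20$ are isometric on $(\ran\iota)^\perp$. Considering
also their action on $1,x,\dots,x^{d-1}$, we get
\begin{equation}\label{xw}
\|X-\iota A\iota^*\|=O(\rho),\qquad\|W\iota\|=O(\rho),\qquad\|W\|\leq20+O(\rho).
\end{equation}

Let $N_i$ be the closed subspace of those $F\in\HH$ for which
$F(x,\psi_m(x))$ has a zero of order at least $i$ at $x=0$. Then
$N_0=\HH$, and $N_{i+1}$ has codimension one in $N_i$ because $x^i\in
N_i\setminus N_{i+1}$. Moreover, $XN_i\subseteq N_{i+1}$ and
$(W-\psi_m(X))\HH\subseteq N_m$. Choose unit vectors $b_i\in
N_{i-1}\ominus N_i$ and define
$$
P:\HH\to\C^m,\quad PF=(\langle F,b_i\rangle)_{i=1}^m,\qquad
A_m=PXP^*,\qquad E_m=P\iota.
$$
The matrix $A_m$ is triangular, since $Xb_i\in N_i$. As $PP^*=I$ and
$\ker P=N_m$ is invariant under $X$, we have $PX=A_mP$. Hence
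$PW=P\psi_m(X)=\psi_m(A_m)P$, and so
$$
\psi_m(A_m)=PWP^*,\qquad\psi_m(A_m)E_m=PW\iota .
$$
The $m\times m$ matrix $A_m-E_mAE_m^*=P(X-\iota A\iota^*)P^*$ has
trace norm $O(m\rho)=O(1/m)$. Thus (\ref{xw}) gives (\ref{m1}).

The operator $I-P^*P$ is the projection onto $N_m$, and
$I-E_m^*E_m=\iota^*(I-P^*P)\iota$. So (\ref{m2}) will follow once we
show that
\begin{equation}\label{jet}
F_{j0}=O(1/m)\quad\text{whenever }j<d,\ F\in N_m,\ \|F\|\leq1.
\end{equation}
Fix such an $F$. For $|u|\leq m/4$ and $|v|\leq e^2$ put
$$
x(u)=e^{u/n}-1,\qquad G(u,v)=F\bigl(x(u),\,v-1-q(x(u))\bigr).
$$
Here $|x(u)|\leq2|u|/n\leq\rho/2$, and the second argument of $F$ has
modulus less than $10$. By (\ref{sup}), $G$ is holomorphic and
$G=O(m^2)$.

The function $G(u,e^u)=F(x(u),\psi_m(x(u)))$ is $O(m^2)$ on the fixed
rectangle $\Pi=\{|\re u|<2,\ |\im u|<7\pi d\}$ and has a zero of order
at least $m$ at $0$. The Schwarz lemma, transferred to $\Pi$ by a
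Riemann map, gives $\theta<1$ depending only on $d$ such that
\begin{equation}\label{seg}
G(u,e^u)=O(m^2\theta^m)\quad\text{for }\re u=1,\ 0\leq\im u\leq6\pi d.
\end{equation}
Now fix $v$ with $|v|=e$. The segment in (\ref{seg}) contains $3d$
solutions of $e^u=v$, spaced $2\pi$ apart. Let $p_v$ be the Taylor
polynomial of degree $3d-1$ of $G(\cdot,v)$ at $0$. By Cauchy's
estimates on the disc $|u|\leq m/4$,
$$
G(u,v)-p_v(u)=O(m^{2-3d})\quad\text{for }u\in\Pi.
$$
Together with (\ref{seg}), this gives $p_v=O(m^{2-3d})$ at the $3d$
solutions. By Lagrange interpolation, $p_v=O(m^{2-3d})$ on all of
$\Pi$. Hence $G(u,v)=O(m^{2-3d})$ for $u\in\Pi$ and $|v|=e$. By the
maximum principle the same holds for $|v|\leq e$.

Finally, if $|x|\leq1/(2n)$, then $u=n\log(1+x)$ lies in $\Pi$, and
$$
F(x,0)=G(u,1+q(x))=O(m^{2-3d}).
$$
Cauchy's estimates give $F_{j0}=O(m^{2-3d+3j})$ for $j<d$, which
proves (\ref{jet}).
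\end{proof}

\subsection{The category argument}

\begin{proof}[Proof of Theorem~\ref{t1}]
Fix a test $\tau=(a,\delta,h,f_0,g)$. For a polynomial $q$ with
$q(0)=0$, let $O_q$ be the set of $K\in\J_+$ such that, for some $n$,
\begin{equation}\label{oq}
W=(I+K)^n-I-q(K)\quad\text{satisfies}\quad\|W\|<21,\ \ \|Wf_0\|<\delta.
\end{equation}
This set is open. We show that it is dense. By Lemma~\ref{dense}, it
suffices to approximate a regular step operator $S=U_\sigma
AU_\sigma^*$ with $f_0\in\ran U_\sigma$. Apply Lemma~\ref{main} and
then Lemma~\ref{flag}, and put $Y_m=U_{\sigma_m}D_m$. Then
$K_m=Y_mA_mY_m^*$ is a step operator. Since $Y_mE_m\to U_\sigma$,
(\ref{m1}) gives $\|K_m-S\|_\tr\to0$. For large $m$, the operator
$\psi_m(K_m)=Y_m\psi_m(A_m)Y_m^*$ has norm less than $21$, and
$$
\|\psi_m(K_m)U_\sigma\|\leq\|\psi_m(A_m)E_m\|+21\|U_\sigma-Y_mE_m\|\to0.
$$
So $K_m\in O_q$ for large $m$.

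Now let $S$ be a regular step operator based on a partition fitting
$\tau$; such operators are dense in $\J_+$. Take $q_1,\dots,q_r$ from
Lemma~\ref{tests}(ii) with $y=g-f_0$. There are $K\in\bigcap_jO_{q_j}$
arbitrarily close to $S$. If $K$ is close enough, then for each
$f\in\Omega_\tau$ some $j$ satisfies $\|q_j(K)f-y\|<2\delta$. With
$n=n_j$ and $W$ given by (\ref{oq}) for $q=q_j$,
$$
(I+K)^{n}f-g=(f-f_0)+(q_j(K)f-y)+W(f-f_0)+Wf_0
$$
has norm at most $25\delta$. Thus $\{(I+K)^n\}$ passes $\tau$ for all
$K$ in a dense open subset of $\J_+$. There are countably many tests,
so the Baire theorem and Lemma~\ref{tests}(i) give the first
assertion. A non-empty closed invariant set is the union of the orbit
closures of its points. It is therefore a closed union of spaces
$H_a$, and so is one of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
By Larson's theorem \cite{lar}, every continuous nest in $H$ is the
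image of $\{H_a\}$ under an invertible operator. So sufficiency follows
from Theorem~\ref{t1} with $\J=\Sch_1$. Conversely, suppose that the
non-empty closed invariant sets of $I+K$ form a nest with consecutive
members $N_-\subsetneq N$. The compact operator induced by $K$ on
$N/N_-$ has no non-trivial closed invariant subspace, so $N/N_-$ is
one-dimensional \cite{as}. Identify it with $\C$. The preimage in $N$
of one of the sets $\{|z|\leq1\}$ and $\{|z|\geq1\}$ is invariant under
$I+K$. It is closed and is not a subspace, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{t2}}

We use three classical results on Hilbert space operators. The first
is the Krein--Matsaev weak type inequality; see \cite[Section
IV.8]{gk1} and \cite[Chapter~III]{gk2}. The second is contained in
\cite[Theorem~V.5.1]{gk1}, and the third is due to Ringrose
\cite{ring}. As usual, $\re T=(T+T^*)/2$.

\begin{thmA}
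There is an absolute constant $\kappa$ such that
$s_n(Q)\leq\kappa\|\re Q\|_\tr/n$ for all $n$ and all compact
quasinilpotent $Q$ with $\re Q\in\Sch_1$.
\end{thmA}

\begin{thmB}
If $B\in\Sch_1$ is quasinilpotent, then
$\|(I-B)^{-1}\|\leq\prod_n(1+s_n(B))$.
\end{thmB}

\begin{thmC}
Every compact operator $B$ can be written as $D+Q$, where $Q$ is
compact and quasinilpotent and $D=\sum\lambda_ju_j\otimes u_j$. Here
the $u_j$ are orthonormal, and the numbers $\lambda_j=\langle
Bu_j,u_j\rangle$ are the non-zero eigenvalues of $B$, listed with
algebraic multiplicity in order of non-increasing modulus.
\end{thmC}

\begin{lemma}\label{type}
If $Q$ is compact and quasinilpotent and $\re Q\in\Sch_1$, then
$\|Q^n\|\leq(22\kappa\|\re Q\|_\tr/n)^n$ for all $n\in\N$.
\end{lemma}

\begin{proof}
Put $\nu=\kappa\|\re Q\|_\tr$. By Theorem~A, $s_n(Q^2)\leq
s_{\lceil n/2\rceil}(Q)^2\leq(2\nu/n)^2$. By Theorem~B and the product
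formula for $\sinh$,
$$
\|(I-zQ)^{-1}\|\leq\|I+zQ\|\,\|(I-z^2Q^2)^{-1}\|\leq(1+\nu|z|)e^{2\pi\nu|z|}\leq e^{8\nu|z|}.
$$
Cauchy's estimates give $\|Q^n\|\leq(8e\nu/n)^n$.
\end{proof}

The following lemma is a form of the known angle criterion for the
weak topology; compare \cite{ms,bm}.

\begin{lemma}\label{angle}
Let $y_n$ and $g$ be non-zero vectors of $H$ with $\langle
y_n,g\rangle=o(n^{-4}\|y_n\|)$. Then $\{zy_n:z\in\C,\ n\in\Z_+\}$ is
weakly nowhere dense.
\end{lemma}

\begin{proof}
Let $h=\sum_{k\geq1}\xi_kk^{-2}y_k/\|y_k\|$, where the $\xi_k$ are
independent and uniformly distributed on $[-1,1]$. Conditioning on all
$\xi_k$ with $k\neq n$, we see that the event $|\langle
y_n,h\rangle|<n^{-4}\|y_n\|$ has probability at most $n^{-2}$. By the
Borel--Cantelli lemma we can fix $h$ and $n_0$ such that the numbers
$t_n=\langle y_n,g\rangle/\langle y_n,h\rangle$ are defined for
$n\geq n_0$ and tend to $0$. Apart from finitely many lines, our set
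lies in
$$
\bigcup_{t\in\Sigma}\{y\in H:\langle y,g\rangle=t\langle y,h\rangle\},
\qquad\Sigma=\{0\}\cup\{t_n:n\geq n_0\}.
$$
This union is weakly closed because $\Sigma$ is compact. Each of its
countably many members is a proper closed subspace: $g=\overline th$
would give $t_n\equiv t$, so that $t=0$ and $g=0$. By the Baire
theorem the union has empty norm interior, and hence empty weak
interior.
\end{proof}

\begin{lemma}\label{lower}
Let $K$ be quasinilpotent with $K-V\in\Sch_1$.

{\rm(i)} For every $\epsilon>0$ there is a unit vector $g$ with
$\|K^{*n}g\|\leq(\epsilon/n)^n$ for all $n\in\N$.

{\rm(ii)} If $f$ is cyclic for $K$, there is $\gamma>0$ such that
$\|K^nf\|\geq(\gamma/n)^n$ for all large $n$.
\end{lemma}

\begin{proof}
Since $\re V$ has rank one, $\re K\in\Sch_1$.

(i) Take a maximal chain of closed invariant subspaces of $K^*$, and
let $M_0$ be the intersection of its non-zero members. If
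$M_0\neq\{0\}$, then $M_0$ is one-dimensional by \cite{as}, and $K^*$
vanishes on it. Otherwise the projections $P_M$ onto the non-zero
members $M$ decrease strongly to $0$. Then $\|\re(K^*|_M)\|_\tr=\|P_M(\re
K)P_M\|_\tr\to0$, and we apply Lemma~\ref{type} to $K^*|_M$.

(ii) Assume $\|f\|=1$ and put $F(z)=(I-zK)^{-1}f$. We first find
$\eta>0$ such that
\begin{equation}\label{grow}
\max_{|z|=t}\|F(z)\|\geq e^{\eta t}\quad\text{for all large }t.
\end{equation}
As $s_n(K-V)=o(1/n)$, there is $b>0$ with $s_n(K)\geq b/n$ for large
$n$. Since $f$ is cyclic, there are polynomials $p_i$ and vectors
$h_i$ such that
$$
G=\sum_{i=1}^rp_i(K)f\otimes h_i\quad\text{satisfies}\quad\|\re K-G\|_\tr<\frac b{24\kappa}.
$$
Decompose $B=K-G$ as $D+Q$ by Theorem~C. Then $\|\re D\|_\tr\leq\|\re
B\|_\tr<b/(24\kappa)$, and so $\|\re Q\|_\tr<b/(12\kappa)$. For large
$n$, Theorem~A gives
$$
\frac b{3n}\leq s_{3n}(K)\leq s_n(D)+s_n(Q)\leq s_n(D)+\frac b{12n}.
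$$
Thus $B$ has infinitely many eigenvalues, and $|\lambda_n|\geq b/(4n)$
for large $n$. The perturbation determinant
$$
\Phi(z)=\det\bigl((I-zK)^{-1}(I-zB)\bigr)
=\det\bigl(\delta_{ij}+z\langle p_i(K)F(z),h_j\rangle\bigr)_{i,j=1}^r
$$
is entire, $\Phi(0)=1$, and its zeros, counted with multiplicity, are
the numbers $1/\lambda_n$ \cite[Section~IV.3]{gk1}. By Jensen's
formula, $\log\max_{|z|=t}|\Phi(z)|\geq bt/(4e)-1$ for large $t$.
Since $|\Phi(z)|\leq C(1+|z|\|F(z)\|)^r$, we get (\ref{grow}).

By Lemma~\ref{type}, there is $\beta>0$ with $\|K^j\|\leq\beta^j/j!$
for all $j$. Choose $c>1$ with $\log c+\beta<\eta c$. The identity
$F(z)=\sum_{j<n}z^jK^jf+z^n(I-zK)^{-1}K^nf$ and (\ref{grow}) with
$t=cn$ give
$$
e^{\eta cn}\leq c^ne^{\beta n}+(cn)^ne^{\beta cn}\|K^nf\|.
$$
For large $n$ the last term must be at least $1$. So (ii) holds with
$\gamma=e^{-\beta c}/c$.
\end{proof}

\begin{lemma}\label{back}
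If $L$ is causal and $L-V\in\Sch_1$, then $\|e^{-tL}\|\leq e^{o(\sqrt
t)}$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
We have $(I-zV)^{-1}=I+zC_a$ with $a(x)=e^{zx}$. So on each ray from
$0$ in the half-plane $\re z<0$ these operators are bounded. They
tend strongly to $0$ along the ray, because
$(I-zV)^{-1}V=z^{-1}((I-zV)^{-1}-I)$ and $V$ has dense range. Hence
$B_z=z(I-zV)^{-1}(L-V)$ has trace norm $o(|z|)$ on the ray. Being
causal and compact, $B_z$ is quasinilpotent. As
$I-zL=(I-zV)(I-B_z)$, Theorem~B gives $\|(I-zL)^{-1}\|\leq e^{o(|z|)}$
on each such ray.

By Lemma~\ref{type}, $(I-zL)^{-1}$ is an entire function of
exponential type. Let $\epsilon>0$. The Phragm\'en--Lindel\"of
principle (continuity of the indicator, see \cite[Chapter~I]{lev})
gives $\|(I-zL)^{-1}\|\leq C_\epsilon e^{\epsilon|z|}$ in a sector
slightly larger than the left half-plane. After increasing
$C_\epsilon$, this holds for $\re z\leq1$. Now
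$$
e^{-tL}=\frac1{2\pi i}\oint e^{-t/z}(I-zL)^{-1}\,\frac{dz}z,
$$
where we integrate over the boundary of $\{|z|\leq\sqrt{t/\epsilon},\
\re z\leq1\}$. On this contour $|e^{-t/z}|\leq e^{\sqrt{\epsilon t}}$.
Therefore $\|e^{-tL}\|=O(\sqrt t\,e^{2\sqrt{\epsilon t}})$, and
$\epsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
We may assume that $f$ is a cyclic unit vector for $K$, since otherwise
both projective orbits lie in a proper closed subspace. If $K$ is
quasinilpotent, Lemma~\ref{lower} with $\epsilon=\gamma/2$ gives
$g\neq0$ with
\begin{equation}\label{ratio}
\langle K^nf,g\rangle=O(2^{-n}\|K^nf\|).
\end{equation}
Otherwise $K^*$ has an eigenvalue $\lambda\neq0$. Its eigenvector is
not orthogonal to $f$, so $\|K^nf\|\geq c|\lambda|^n$ with $c>0$. Then
(\ref{ratio}) holds for any $g\neq0$ in the Riesz subspace of $K^*$
for the part of the spectrum in $\{|z|<|\lambda|/3\}$. In both cases
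Lemma~\ref{angle} proves the first assertion.

Now let $K$ be causal and $L=\log(I+K)=\sum_{j\geq1}(-1)^{j-1}K^j/j$.
Then $L$ is causal, $(I+K)^n=e^{nL}$, and $f$ is cyclic for $L$. Also
$L-V\in\Sch_1$, because $K\in\Sch_2$. Consider the subharmonic
function $u(t)=\log\|e^{tL}f\|$ on $\C$. By Lemma~\ref{type},
$\|L^k\|\leq\beta^k/k!$ for some $\beta$, so that
$u(t)\leq2\sqrt{\beta|t|}$. By Cauchy's estimates and
Lemma~\ref{lower}(ii), for large $k$,
$$
\max_{|t|=s}\|e^{tL}f\|\geq s^k\|L^kf\|/k!\geq(\gamma s/k^2)^k.
$$
Taking $k=\lfloor\sqrt{\gamma s/e}\rfloor$, we find $c>0$ with
$\max_{|t|=s}u(t)\geq c\sqrt s$ for large $s$.

By Lemma~\ref{back}, $u(t)\leq u(n)+o(\sqrt n)$ uniformly for
$t\in[-n,n]$. This segment divides the disc $|t|<n$ into two halves.
In either half, the harmonic measure of the semicircle at a point
with $|t|=\theta n$ is at most $\frac4\pi\arctan\theta\leq2\theta$.
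Hence, for fixed $\theta\in(0,1)$ and large $n$,
$$
c\sqrt{\theta n}\leq\max\{u(n),0\}+o(\sqrt n)+4\theta\sqrt{\beta n}.
$$
Choosing $\theta$ small, we obtain $c'>0$ with $\|(I+K)^nf\|\geq
e^{c'\sqrt n}$ for large $n$. On the other hand,
Lemma~\ref{lower}(i) gives a unit vector $g$ with $|\langle
(I+K)^nf,g\rangle|\leq\|e^{nL^*}g\|\leq e^{2\sqrt{\epsilon n}}$. Take
$2\sqrt\epsilon<c'$ and apply Lemma~\ref{angle}.
\end{proof}

\section{Proof of Theorem~\ref{t3}}

Throughout this section $\J\neq\Sch_1$. This assumption enters only
through the following observation, which underlies Kuroda's theorem
\cite{kur}.

\begin{lemma}\label{kuroda}
If $\|R_n\|\to0$ and $\sup_n\|R_n\|_\tr<\infty$, then $\|R_n\|_\J\to0$.
\end{lemma}

\begin{proof}
Let $p_m$ be the $\J$-norm of an orthogonal projection of rank $m$,
and let $R\in\J\setminus\Sch_1$. Averaging the cyclic permutations of
$\diag(s_1(R),\dots,s_m(R))$ gives $\frac{p_m}m\sum_{j\leq
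m}s_j(R)\leq\|R\|_\J$. So $p_m/m\to0$. Cutting the Schmidt expansion
of $R_n$ into blocks of length $m$, we get
$$
\|R_n\|_\J\leq p_m\sum_{k\geq0}s_{km+1}(R_n)\leq p_m\|R_n\|+\frac{p_m}m\|R_n\|_\tr.
$$
Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

The operator $V$ need not belong to $\J$, so we cannot always
approximate it by step operators. Instead we split off a step
operator as a direct summand.

\begin{lemma}\label{zzz}
There is a causal operator $Z$ with $Z-V\in\Sch_1$ such that $Z$ and
$Z^*$ annihilate the constant functions.
\end{lemma}

\begin{proof}
The points $2^{-k}$ and $1-2^{-k}$, $k\in\N$, divide $(0,1)$ into
intervals. Index them from left to right by $j\in\Z$, and let $\ell_j$
be their lengths and $\chi_j$ their indicators. Adjacent lengths differ
by a factor of at most $2$. Put $V_0f=\sum_j\chi_jV(\chi_jf)$. Then
$V-V_0=\sum_j(\sum_{i>j}\chi_i)\otimes\chi_j$ is of trace class, since
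$\sum\sqrt{\ell_j}<\infty$. The weighted shifts
$$
B_1=\sum_j\ell_{j-1}^{-1}\,\chi_j\otimes\chi_{j-1},\qquad
B_2=\sum_j\ell_j^{-1}\,\chi_j\otimes\chi_{j-1}
$$
are bounded and causal, and $B_11=B_2^*1=1$. The vectors $V_0\chi_j$
and $V_0^*\chi_j$ have norm at most $\ell_j^{3/2}$. So $V_0B_1$ and
$B_2V_0$ are sums of rank one operators of norms $O(\ell_j)$, and both
are of trace class. Take $Z=(I-B_2)V_0(I-B_1)$.
\end{proof}

Fix such a $Z$. By Lemma~\ref{type}, $\|Z^n\|\leq(\beta/n)^n$ for some
$\beta>0$. For an interval $\omega$, let $Y_\omega$ be the isometry of
$H$ onto $L^2(\omega)\subseteq H$ given by the increasing affine change
of variable. For a partition $\sigma=(\omega_1,\dots,\omega_d)$ put
$$
Z_\sigma=\sum_{\omega\in\sigma}|\omega|\,Y_\omega ZY_\omega^*.
$$
This operator is causal, and
\begin{equation}\label{zs}
Z_\sigma U_\sigma=0,\qquad U_\sigma^*Z_\sigma=0,\qquad\|Z_\sigma^n\|\leq(\beta/n)^n.
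\end{equation}
The compression of $V$ to $L^2(\omega)$ is $|\omega|Y_\omega
VY_\omega^*$, and therefore
\begin{equation}\label{vz}
V-Z_\sigma=\sum_{j>k}\chi_{\omega_j}\otimes\chi_{\omega_k}+
\sum_{\omega\in\sigma}|\omega|\,Y_\omega(V-Z)Y_\omega^*.
\end{equation}
Call $S+Z_\sigma$ a {\it split operator} if $S$ is a step operator
based on $\sigma$. By (\ref{vz}), split operators belong to $V+\J_+$.

\begin{lemma}\label{split}
{\rm(i)} For any partition $\sigma_0$, the split operators
$S+Z_\sigma$ with $\sigma$ refining $\sigma_0$ and $S$ regular are
dense in $V+\J_+$.

{\rm(ii)} Let $\sigma_t$ be obtained from $\sigma$ by cutting off fixed
numbers of intervals of length $t$ at prescribed ends of its members.
Then $\|Z_{\sigma_t}-Z_\sigma\|_\tr\to0$ as $t\to0$.
\end{lemma}

\begin{proof}
(i) The first sum in (\ref{vz}) is a step operator based on $\sigma$.
The second has trace norm $\|V-Z\|_\tr$ and operator norm
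$\|V-Z\|\max_k|\omega_k|$. By Lemma~\ref{kuroda} it tends to $0$ in
$\J$ with the mesh of $\sigma$. Now use Lemma~\ref{dense}.

(ii) Consider (\ref{vz}) for $\sigma_t$. The first sums have bounded
rank and their kernels converge in $L^2$, so they converge in trace
norm to the first sum for $\sigma$. In the second sum, the short
intervals contribute $O(t)$ in trace norm. The other terms converge in
trace norm, because $V-Z\in\Sch_1$ and $Y_\omega$ depends strongly
continuously on the endpoints of $\omega$.
\end{proof}

In the next lemma a long chain is arranged in rows so that a high power
acts as a given polynomial. Related arrangements are used in
\cite{bcnr}. The point here is that the perturbation has norm $O(1/n)$
and rank $O(n)$, where $n$ is the exponent.

\begin{lemma}\label{root}
Let $S+Z_\sigma$ be a split operator, $q$ a polynomial with $q(0)=0$,
and $\epsilon>0$. There are a split operator $K'=S'+Z_{\sigma'}$,
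$z\in\C$ and $n\in\N$ such that
$$
\|S'-S\|_\J<\epsilon,\qquad\|Z_{\sigma'}-Z_\sigma\|_\J<\epsilon,\qquad\|z(K')^n-q(S)\|<\epsilon.
$$
\end{lemma}

\begin{proof}
Write $S=U_\sigma AU_\sigma^*$ with $\sigma=(\omega_1,\dots,\omega_d)$,
and let $B=q(A)$. For large $n>d$ put
$$
\rho=2\beta/n,\qquad z=\rho^{1-n-d},\qquad\Delta=\diag(1,\rho,\dots,\rho^{d-1}).
$$
Note that $\|\Delta T\Delta^{-1}\|=O(\rho)$ for each fixed triangular
$T$. On $(\C^d)^n$ consider the operator
$$
X(u_0,\dots,u_{n-1})=(z^{-1}Bu_{n-1},u_0,\dots,u_{n-2}),
$$
which satisfies $zX^n=B\oplus\dots\oplus B$. Let $A'$ be its matrix in
the coordinates $v_0=\sum_{i\geq0}A^iu_i$ and $v_i=\rho^i\Delta u_i$
for $i\geq1$. Since $A^d=0$, the vector $v'=A'v$ is given by
\begin{align*}
v_0'&=Av_0+\rho^dB\Delta^{-1}v_{n-1},\\
v_1'&=\rho\Delta v_0-\sum_{i=1}^{d-1}\rho^{1-i}(\Delta A\Delta^{-1})^iv_i,\\
v_i'&=\rho v_{i-1}\quad(2\leq i<n).
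\end{align*}
So $A'-(A\oplus0)$ has norm $O(1/n)$ and rank at most $dn$. By
Lemma~\ref{kuroda}, its $\J$-norm, computed under any isometric
embedding of $(\C^d)^n$ in $H$, tends to $0$ as $n\to\infty$. Since $B$
commutes with $A$,
$$
z(A')^n=B\oplus\Delta B\Delta^{-1}\oplus\dots\oplus\Delta B\Delta^{-1}=(B\oplus0)+O(1/n).
$$
Also $z(\beta/n)^n=\rho^{1-d}2^{-n}\to0$. Fix $n$ so that
$\|A'-(A\oplus0)\|_\J$, $\|z(A')^n-(B\oplus0)\|$ and $z(\beta/n)^n$
are all less than $\epsilon/3$.

Label the $k$th coordinate of $v_i$ by $(k,i)$, and order the labels
lexicographically. The formulas above show that $A'$ is then
triangular. Form $\sigma_t$ by cutting $n-1$ intervals of length $t$
off the right end of each $\omega_k$. The label $(k,0)$ corresponds to
what remains of $\omega_k$. So, as $t\to0$,
$$
U_{\sigma_t}(A\oplus0)U_{\sigma_t}^*\to S\quad\text{and}\quad
U_{\sigma_t}(B\oplus0)U_{\sigma_t}^*\to q(S)\quad\text{in trace norm}.
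$$
Put $\sigma'=\sigma_t$ and $S'=U_{\sigma_t}A'U_{\sigma_t}^*$. By
(\ref{zs}), $(K')^n=(S')^n+Z_{\sigma'}^n$ and
$\|zZ_{\sigma'}^n\|<\epsilon/3$. In view of Lemma~\ref{split}(ii), the
three required inequalities hold for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Fix a test $\tau=(a,\delta,h,f_0,g)$ and a split operator
$K_0=S_0+Z_{\sigma_0}$ with $S_0$ regular and $\sigma_0$ fitting
$\tau$. Take $q_1,\dots,q_r$ from Lemma~\ref{tests}(ii) with $y=g$.
Apply Lemma~\ref{root} $r$ times, with $q=q_j$ and
$\epsilon=\epsilon_j$ at step $j$. We obtain split operators
$K_j=S_j+Z_{\sigma_j}$ with
$\|z_jK_j^{n_j}-q_j(S_{j-1})\|<\epsilon_j$. Choose each $\epsilon_j$
sufficiently small in terms of the data fixed before step $j$. Then
$K_r$ is as close to $K_0$ in $\J$ as we wish, and
$$
\|z_jK_r^{n_j}f-q_j(S_0)f\|<\delta\quad\text{for }1\leq j\leq r,\ f\in\Omega_\tau.
$$
So $\{zK_r^n\}$ passes $\tau$. By Lemma~\ref{split}(i), $\{zK^n\}$
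passes $\tau$ for all $K$ in a dense open subset of $V+\J_+$. The
Baire theorem and Lemma~\ref{tests}(i) give the assertion about
projective orbits.

For hypercyclicity, let $f,g$ be rational step functions and let
$\delta>0$ be rational. Consider the open set of $K\in V+\J_+$ for
which there are $f'$ and $n$ with $\|f'-f\|<\delta$ and
$\|(I+K)^nf'-g\|<\delta$. By the Baire theorem and Birkhoff's
transitivity theorem \cite{bm}, it suffices to show that this set is
dense. We use the following known fact \cite[Lemma~2.2]{sh1}: if $N$
is a nilpotent $2d\times2d$ matrix with one Jordan block and
$\xi,\eta\in\ker N^d$, then there are $\xi_n\to\xi$ with
$e^{nN}\xi_n\to\eta$.

Start with a split operator $U_\sigma AU_\sigma^*+Z_\sigma$, where
$\sigma$ has $d$ members and $f,g\in\ran U_\sigma$. Form $\sigma_t$ by
cutting $d$ intervals of length $t$ off the left end of $\omega_1$.
Let $A'$ be a regular $2d\times2d$ matrix close to $0\oplus A$. For
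small $t$, Lemma~\ref{split}(ii) shows that
$K=U_{\sigma_t}A'U_{\sigma_t}^*+Z_{\sigma_t}$ is close in $\J$ to the
operator we started with. Moreover, $U_{\sigma_t}$ sends
$\xi=0\oplus U_\sigma^*f$ and $\eta=0\oplus U_\sigma^*g$ to within
$\delta/2$ of $f$ and $g$. The matrix $N=\log(I+A')$ is regular, so
$\xi,\eta\in\ker N^d$. By (\ref{zs}),
$(I+K)^nU_{\sigma_t}=U_{\sigma_t}e^{nN}$. Hence
$f'=U_{\sigma_t}\xi_n$ works for large $n$.
\end{proof}

\section{Proof of Theorem~\ref{t4}}

The operators $\lambda I+C_a$ form a commutative Banach algebra under
the norm $\|\lambda I+C_a\|_*=|\lambda|+\|a\|_1$, which dominates the
operator norm on each $L^p[0,1]$. In this algebra every $C_a$ is a
limit of nilpotent elements, and so is quasinilpotent. Therefore the
complete metric space
$$
\G=\{I+C_a:a\in L^1[0,1]\text{ is real-valued}\}
$$
is a group, and inversion is a homeomorphism of $\G$. Like the proof
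in \cite{sh3}, ours is a category argument. To reach every vector, we
need a bound on high powers which is the same throughout a dense
subset of $\G$. For $s>0$ let $V^s=C_a$ with $a(x)=x^{s-1}/\Gamma(s)$.
The next lemma is suggested by Lyubich's theorem \cite{lyu} that
$I-V^s$ satisfies the Ritt condition when $0<s<1$.

\begin{lemma}\label{ritt}
There is an absolute constant $c_0$ such that, for every real
polynomial $q$, the operator $T=I-V^{1/2}+Vq(V)$ satisfies
$\limsup\|T^n\|_*<c_0$ and $\|T^nV^2\|_*\to0$.
\end{lemma}

\begin{proof}
Put $\phi(z)=1-z^{-1/2}+z^{-1}q(1/z)$ and $\Sigma_r=\{|z|\geq r,\ |\arg
z|\leq2\pi/3\}$. On $\Sigma_r$ we have $\re
z^{-1/2}\geq\frac12|z|^{-1/2}$. So there is $r_0=r_0(q)$ such that
\begin{equation}\label{phi}
|\phi(z)|\leq\exp(-\tfrac14|z|^{-1/2})\quad\text{and}\quad|\phi(z)-1|\leq2|z|^{-1/2}
\quad\text{on }\Sigma_{r_0}.
\end{equation}
Orient $\partial\Sigma_r$ upwards. By Hankel's formula, for $x>0$ the
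integral $\frac1{2\pi i}\int_{\partial\Sigma_r}z^{-s}e^{zx}\,dz$ equals
$x^{s-1}/\Gamma(s)$ if $s>0$, and vanishes if $s=0$. Since
$V^sV^t=V^{s+t}$, it follows that $T^n=I+C_{a_n}$, where for any $r>0$
$$
a_n(x)=\frac1{2\pi i}\int_{\partial\Sigma_r}(\phi(z)^n-1)e^{zx}\,dz
=\frac1{2\pi i}\int_{\partial\Sigma_r}\phi(z)^ne^{zx}\,dz.
$$

Let $n^2\geq r_0$. For $x\leq n^{-2}$ use the first integral with
$r=1/x$. On this contour $|\phi^n-1|\leq2n\sqrt x$ by (\ref{phi}).
Hence $|a_n(x)|\leq cn/\sqrt x$ with an absolute constant $c$, and
$\int_0^{n^{-2}}|a_n|\leq2c$. For $x>n^{-2}$ use the second integral
with $r=r_0$. By (\ref{phi}), the circular arc contributes $o(1)$
uniformly in $x\leq1$. On the two rays $\re z=-|z|/2$. Therefore
$$
\int_{n^{-2}}^1|a_n(x)|\,dx\leq o(1)+\frac2\pi\int_0^\infty
\exp\Bigl(-\frac n{4\sqrt t}-\frac t{2n^2}\Bigr)\frac{dt}t.
$$
The substitution $t=n^2s$ shows that the last integral is a finite
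absolute constant. This proves the first assertion. The kernel of
$T^nV^2$ is $\frac1{2\pi
i}\int_{\partial\Sigma_{r_0}}\phi(z)^nz^{-2}e^{zx}\,dz$. It tends to
$0$ uniformly on $[0,1]$ by (\ref{phi}) and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Let $\G_k$ be the set of $T\in\G$ for which there is an integer $N>k$
with
$$
\|T^n\|_*<c_0\quad\text{and}\quad\|T^nV^2\|_*<1/k\quad\text{for }N\leq n\leq N^2.
$$
This set is open. It contains the operators of Lemma~\ref{ritt},
which are dense in $\G$ because polynomials are dense in $L^1[0,1]$.
So for a typical $T\in\G$, both $T$ and $T^{-1}$ belong to every
$\G_k$. For each $k$ choose an interval $[N,N^2]$ as above for $T$, and
let $M_0$ be the set of integers in these intervals. Define $M_\infty$
in the same way for $T^{-1}$. Both sets have upper density $1$.

Let $1\leq p<\infty$. Along $M_0$ the operators $T^n$ are bounded and
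tend to $0$ on the dense subspace $V^2(L^p[0,1])$. Hence $T^nf\to0$
along $M_0$ for every $f\in L^p[0,1]$. If $f\neq0$, then
$$
0<\|V^2f\|_p\leq\|T^{-n}V^2\|_*\,\|T^nf\|_p,
$$
and so $\|T^nf\|_p\to\infty$ along $M_\infty$.
\end{proof}

We close with two questions that our arguments do not settle. The
uniform bound in Lemma~\ref{main} uses orthogonal projections, and
Lemma~\ref{back} uses causality.

\begin{question}
Let $1\leq p<\infty$ and $p\neq2$. Is there a compact operator $K$ on
$L^p[0,1]$ such that the non-empty closed invariant subsets of $I+K$
are exactly the subspaces $L^p[a,1]$?
\end{question}

\begin{question}
Can $I+V+R$ be hypercyclic for a non-causal trace class operator $R$?
\end{question}

\end{document}
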